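\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\dbar}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\vp}{\varphi}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

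\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Smooth harmonic maps into the space of K\"ahler metrics]
{Smooth harmonic maps into the space of K\"ahler metrics
and their Bergman approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geodesics in the space of K\"ahler metrics can fail to be smooth even when
their endpoints are analytic and arbitrarily close. We show that harmonic maps
from manifolds of dimension at least two have a regularizing mechanism that
geodesics lack: the linearized equation is a sum of squares of vector fields
that can satisfy H\"ormander's condition. On every compact K\"ahler manifold
we solve the Dirichlet problem in $C^\infty$ for an open dense set of boundary
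values near the constants. On a toric manifold we do the same, with no symmetry
imposed on the data, near every toric boundary value. In the polarized case the
Bergman approximations of these solutions have a complete asymptotic expansion
in $C^\infty$. All results also hold for the Wess--Zumino--Witten equation over
a K\"ahler base of complex dimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this article is to construct smooth solutions of the Dirichlet
problem for harmonic maps $\vp:N\to\hcal$, where $\hcal$ is the space of
K\"ahler potentials of an arbitrary compact K\"ahler manifold, and to
approximate them to all orders by harmonic maps into the spaces of Bergman
metrics. Rubinstein and Zelditch \cite{RZ} obtained smooth solutions and $C^2$
approximation for toric potentials. There the derivatives of $\vp$ Poisson
commute and the equation can be linearized. We work in the opposite regime. If
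$\dim N\ge 2$, the derivatives of $\vp$ can generate Hamiltonian vector fields
that point in all directions, and this makes the equation hypoelliptic.

We start with the equations. Let $(M,\omega)$ be a compact connected K\"ahler
manifold of complex dimension $m$, and equip
$$
\hcal=\{\phi\in C^\infty(M):\ \omega_\phi=\omega+\ii\ddbar\phi>0\}
$$
with the $L^2$ metric of Mabuchi, Semmes and Donaldson \cite{M,S,D2}. Let
$(N,f)$ be a compact connected oriented Riemannian manifold of real dimension
$n$ with nonempty smooth boundary. A map $\vp:N\to\hcal$ is viewed as a function
$\vp(y,z)$ on $N\times M$, and smooth always means smooth up to the boundary.
We treat two cases together, by choosing finitely many complex vector fields
$E_a$ on $N$ with $\sum_a\Re(E_a\otimes\bar E_a)=f^{-1}$ as follows.
\begin{itemize}
\item[(H)] The $E_a$ are real.
\item[(W)] $N$ is the closure of a domain in a K\"ahler manifold, and the $E_a$
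have type $(1,0)$.
\end{itemize}
Such fields are obtained from local frames and a partition of unity. The
Dirichlet problem with smooth boundary value $\psi:\pa N\to\hcal$ is
\begin{equation}\label{DP}
\tau(\vp):=\Delta_N\vp-\sum_a|\dbar_M(E_a\vp)|^2_{\omega_\vp}=0,
\qquad \vp|_{\pa N}=\psi .
\end{equation}
In case (H) this is the harmonic map equation, and for $N=[0,1]$ it is the
geodesic equation. In case (W) it is the Wess--Zumino--Witten (WZW) equation
\cite{D2,W1}
$$
(\omega+\ii\ddbar\vp)^{m+1}\wedge\omega_N^{\frac n2-1}=0
\quad\hbox{on }N\times M,
$$
which for $n=2$ is the homogeneous complex Monge--Amp\`ere equation.

Equation (\ref{DP}) is degenerate elliptic, and for geodesics the degeneracy
has serious consequences. Weak geodesics are $C^{1,1}$ \cite{Ch,CTW}, and in
general no better \cite{LV,DL}. Chen, Feldman and Hu \cite{CFH} proved that
sufficiently close endpoints give any prescribed finite regularity. They asked
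whether a generic potential near a given one is joined to it by a smooth
geodesic \cite[Question 1.1]{CFH}. Hu \cite{Hu} found analytic potentials
tending to $0$ in $C^\infty$ that are not joined to $0$ by smooth geodesics.
For the WZW equation on the disc, Donaldson \cite{D4} showed that smooth
solvability is an open condition. His proof and that of \cite{CFH} rest on the
Monge--Amp\`ere foliation, which has no counterpart over a higher-dimensional
base. Over Euclidean domains of any dimension, and for polarized $M$, Wu
\cite{W1,W2} constructed continuous weak solutions of (\ref{DP}).

Our main theorem answers the higher-dimensional version of the question of
Chen, Feldman and Hu. It applies equally near toric boundary values of any size.

\begin{theo}\label{Main}
Suppose that $\dim_\R N\ge2$ in case {\rm(H)}, or $\dim_\C N\ge2$ in case
{\rm(W)}. Let $\psi_0:\pa N\to\hcal$ be either
\begin{itemize}
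\item[(i)] a constant map, with $(M,\omega)$ arbitrary, or
\item[(ii)] any smooth map into the torus-invariant potentials of a polarized
toric manifold.
\end{itemize}
Then there are a neighborhood $\ucal$ of $\psi_0$ in $C^\infty(\pa N\times M)$
and an open dense subset $\ucal'\subset\ucal$ such that, for every
$\psi\in\ucal'$, problem {\rm(\ref{DP})} has a unique smooth solution
$\vp:N\to\hcal$.
\end{theo}

In general $\ucal'$ cannot be all of $\ucal$. Take $N=[0,1]\times N'$ with $N'$
a flat torus, and take Hu's endpoints as boundary values. When these are small,
\cite{CFH} provides a nondegenerate $C^4$ solution independent of $N'$. It is
the only solution by Lemma \ref{MaxLemma} below, and it is not smooth
\cite[Example 1.1]{Hu}.

The condition that singles out $\ucal'$ is geometric. Write
$\omega_\vp=\ii g_{\alpha\bar\beta}dz^\alpha\wedge d\bar z^\beta$ and
$\nabla^{1,0}v=g^{\alpha\bar\beta}v_{\bar\beta}\pa_\alpha$. A complex vector
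field $E$ on $N$ has the lift
\begin{equation}\label{Lift}
Z_E=E-\nabla^{1,0}(E\vp)
\end{equation}
to $N\times M$. Let $X_1,X_2,\ldots$ be the real and imaginary parts of the
fields $Z_{E_a}$. We call $\vp$ {\it bracket generating} if the $X_j$ and their
iterated Lie brackets span the tangent space at every point of $N\times M$. The
solutions produced in Theorem \ref{Main} are bracket generating. Under this
condition Donaldson's openness theorem holds, with no smallness or symmetry
assumption.

\begin{theo}\label{Open}
The set of $\psi$ for which {\rm(\ref{DP})} has a smooth bracket generating
solution is open in $C^\infty(\pa N\times M)$.
\end{theo}

A geodesic is never bracket generating, nor is a WZW map from a Riemann surface,
since in both cases the lifts close up under brackets.

We turn to algebraic approximation. Suppose that $\omega=-\ii\ddbar\log h_0$ for
a Hermitian line bundle $(L,h_0)\to M$. Let $\bcal_k$ be the symmetric space of
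inner products on $H^0(M,L^k)$. For large $k$ define
$\Hilb_k:\hcal\to\bcal_k$ and $\FS_k:\bcal_k\to\hcal$ by
$$
\|s\|^2_{\Hilb_k(\phi)}=\Big(\frac k{2\pi}\Big)^m\int_M|s|^2_{h_0^k}
e^{-k\phi}\frac{\omega_\phi^m}{m!},\qquad
\FS_k(H)=\frac1k\log\sum_i|s_i|^2_{h_0^k},
$$
where $\{s_i\}$ is an $H$-orthonormal basis. Let $H_k:N\to\bcal_k$ be the
harmonic map (case (H)) or the Hermitian--Yang--Mills metric (case (W)) with
boundary value $\Hilb_k(\psi)$, and put $\vp_k=\FS_k(H_k)$.

For geodesics, $\vp_k$ converges to the weak solution by Phong--Sturm \cite{PS},
and does so uniformly by Berndtsson \cite{B}. Wu \cite{W1,W2} proved uniform
convergence over Euclidean domains. For toric data the convergence holds in
$C^2$, by Song--Zelditch \cite{SoZ} for geodesics and by \cite{RZ} in general.
We obtain the full analogue for harmonic maps of the Tian--Catlin--Zelditch
expansion.

\begin{theo}\label{Quant}
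Let $(M,L)$ be polarized, and let $\vp$ be a smooth solution of
{\rm(\ref{DP})} that is bracket generating or toric. There are functions
$\vp^{(j)}\in C^\infty(N\times M)$ such that, for all $J,l\ge0$ and all
large $k$,
$$
\Big\|\vp_k-\vp-\sum_{j=1}^Jk^{-j}\vp^{(j)}\Big\|_{C^l(N\times M)}
\le C_{J,l}\,k^{-J-1}.
$$
\end{theo}

Thus the convergence in \cite[Theorem 1.1]{RZ} takes place in $C^\infty$, and
it extends beyond the toric setting:

\begin{cor}
Let $(M,L)$ be any polarized manifold and let $\dim N\ge2$. For a nonempty open
set of boundary values, the harmonic map $\vp:N\to\hcal$ exists and is smooth,
and $\vp_k-\vp=O(1/k)$ in every $C^l(N\times M)$.
\end{cor}

Theorem \ref{Main} is local in the space of boundary values. We do not know
whether the smoothly solvable data are dense in the whole space.

Its proof has three steps. First, we prove an energy estimate for an elliptic
regularization of (\ref{DP}). The equation is fully nonlinear, but no
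derivatives are lost, because the symbol of its linearization is a sum of
squares at every potential. Near $\psi_0$ this gives solutions of high finite
regularity. Second, the same estimate shows that such a solution is smooth once
it is bracket generating. Third, we show that a generic perturbation of the
boundary value makes it bracket generating. The dimension hypothesis enters only
here: the restriction of a harmonic function to a line can have an arbitrary
finite jet, unless the line is the whole space.

Several of the tools are classical. Elliptic regularization of degenerate
Dirichlet problems is due to Kohn--Nirenberg \cite{KN}, and subelliptic estimates
to H\"ormander \cite{Ho} and Kohn \cite{K}. Interior smoothness of sufficiently
regular solutions of nonlinear equations under a bracket condition was studied
by Xu \cite{X}. In the third step we use the duality between Runge approximation
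and unique continuation of Lax \cite{La} and Malgrange. The proof of Theorem
\ref{Quant} adapts Donaldson's method of approximate solutions \cite{D3}, and
its leading term is the curvature computation of Ma--Zhang \cite{MZ}.

\section{Background results}\label{Background}

On a compact manifold $W$, possibly with boundary, $\|\cdot\|_s$ denotes the
$L^2$ Sobolev norm of order $s$, and $\|\cdot\|=\|\cdot\|_0$. We write
$|\cdot|_l$ for the $C^l$ norm and $j^lu$ for the $l$-jet of $u$. We use the
Moser inequalities \cite[Chapter 13, \S3]{Ta} for vector-valued $v$:
\begin{equation}\label{Moser}
\|\pa^{I_1}v\cdots\pa^{I_q}v\|\le C|v|_0^{q-1}\|v\|_s
\quad\Big(\sum|I_i|\le s\Big),\qquad
\|G(\cdot,v)\|_s\le C\|v\|_s .
\end{equation}
In the second inequality $G$ is smooth, $G(\cdot,0)=0$, and $v$ takes values in
a fixed closed ball in the domain of $G$.

We need the subelliptic estimate with a locally uniform constant, so we recall
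Kohn's proof of it.

\begin{lem}{\rm(See \cite{Ho,K}.)}\label{Kohn}
For each $r\ge1$ there are $\kappa\in(0,1]$ and an integer $l(r)\ge r$ with the
following property. Suppose a finite system of real $C^{l(r)}$ vector fields on
$W$ has brackets of length at most $r$ that span $TW$ everywhere. Then there is
a constant $C$ such that every smooth system $(X_j)$ sufficiently
$C^{l(r)}$-close to it satisfies
\begin{equation}\label{Subelliptic}
\|v\|_\kappa\le C\Big(\sum_j\|X_jv\|+\|v\|\Big),
\qquad v\in C^\infty(W),\quad v|_{\pa W}=0 .
\end{equation}
\end{lem}

\begin{proof}
By density we may assume that $v$ is supported in the interior. Extend the
fields to a closed manifold by a fixed extension operator, and let $\ecal$ be
the quantity in parentheses. Suppose $\|Yv\|_{\sigma-1}\le C\ecal$ for a field
$Y$ and some $\sigma\in(0,1]$. Put $X=X_j$ and
$S=(1-\Delta)^{\sigma/2-1}[X,Y]$, an operator of order $\sigma-1$. Then
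$$
\|[X,Y]v\|^2_{\sigma/2-1}=\langle Yv,X^*Sv\rangle-\langle Xv,Y^*Sv\rangle
\le C\ecal^2,
$$
because $X^*S+SX$ and $Y^*S+SY$ have order $\sigma-1$. By induction,
$\|Yv\|_{\kappa-1}\le C\ecal$ with $\kappa=2^{1-r}$ for all brackets $Y$ of
length at most $r$. These brackets span $TW$, and (\ref{Subelliptic}) follows.
Finitely many operators occur, and each depends continuously and multilinearly
on the fields. So $C$ is controlled by finitely many derivatives of the fields
and by a lower bound for the spanning condition.
\end{proof}

Suppose now that $M$ is polarized. Given $\phi\in\hcal$ and
$v\in C^\infty(M,\C)$, the Toeplitz operator $T_k(v)$ on $H^0(M,L^k)$ is
multiplication by $v$ followed by orthogonal projection, for the $L^2$ product
that defines $\Hilb_k(\phi)$. Its norm is at most $|v|_0$.

\begin{lem}{\rm(See \cite{T,C,Z,BMS}, \cite[Chapters 4 and 7]{MM}, and
\cite{MZ} for families.)}\label{Toeplitz}
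There are asymptotic expansions, in the uniform norm and the operator norm
respectively,
$$
\FS_k\circ\Hilb_k(\phi)\sim\phi+\sum_{j\ge2}k^{-j}a_j(\phi),
\qquad
T_k(|v|^2)-T_k(\bar v)T_k(v)\sim\sum_{j\ge1}k^{-j}T_k\big(C_j(\phi,v)\big).
$$
The coefficients are real and are given by universal differential expressions,
with $C_1(\phi,v)=|\dbar v|^2_{\omega_\phi}$. The expansions are uniform when
$(\phi,v)$ varies in a smooth family with compact parameter space.
\end{lem}

Finally, fix a reference inner product and regard points of $\bcal_k$ as
positive operators. The finite-dimensional counterpart of (\ref{DP}) is
\begin{equation}\label{FiniteEq}
\tcal(H):=H^{-1}\Delta_NH-\sum_a(H^{-1}\bar E_aH)(H^{-1}E_aH)=0 .
\end{equation}
The endomorphism $\tcal(H)$ is self-adjoint for $H$ and does not depend on the
reference. For smooth boundary values, (\ref{FiniteEq}) has a unique smooth
solution. This is due to Hamilton \cite{Ha} in case (H) and to Donaldson
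\cite{D1} in case (W).

\section{The linearized equation as a sum of squares}\label{Squares}

Let $\lcal_\vp$ be the linearization of $\tau$ at $\vp$. Put
$V_a=\nabla^{1,0}(E_a\vp)$ and $Z_a=E_a-V_a$. Differentiating (\ref{DP}) gives
\begin{equation}\label{Lin}
\lcal_\vp\eta=\Delta_N\eta-\sum_a\Big(V_a^\alpha(\bar E_a\eta)_\alpha
+\bar V_a^\beta(E_a\eta)_{\bar\beta}
-V_a^\alpha\bar V_a^\beta\eta_{\alpha\bar\beta}\Big).
\end{equation}
Let $e_j$ be the real and imaginary parts of the $E_a$. Thus $X_j$ is a lift of
$e_j$, and $\sum e_j\otimes e_j=f^{-1}$. The next computation is familiar from
the theory of horizontal lifts in K\"ahler fibrations \cite{Sc}.

\begin{lem}\label{SumLemma}
For every smooth $\vp:N\to\hcal$,
\begin{equation}\label{Sum}
\lcal_\vp=\sum_j(X_j+\dv e_j)X_j+\Re\nabla^{1,0}\tau(\vp).
\end{equation}
The divergence of $X_j$ with respect to $\omega_\vp^m\wedge dV_f$ is $\dv e_j$.
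\end{lem}

\begin{proof}
Fix $E$, and write $V=\nabla^{1,0}(E\vp)$ and $Z=E-V$. Apply $Z$ to the identity
$g_{\alpha\bar\beta}\bar V^\beta=(\bar E\vp)_\alpha$. Since
$\pa_\mu g_{\alpha\bar\beta}=\pa_\alpha g_{\mu\bar\beta}$, we get
\begin{equation}\label{Curv}
\begin{aligned}
g_{\alpha\bar\beta}\,Z\bar V^\beta
&=(E\bar E\vp)_\alpha-V^\mu(\bar E\vp)_{\alpha\mu}
-\bar V^\beta(E\vp)_{\alpha\bar\beta}
+V^\mu\bar V^\beta\pa_\alpha g_{\mu\bar\beta}\\
&=\pa_\alpha\big(E\bar E\vp-|\dbar_M(E\vp)|^2\big).
\end{aligned}
\end{equation}
In both cases $\Delta_N=\sum(E_a+\dv E_a)\bar E_a$; in case (W) this uses that
$N$ is K\"ahler. Expanding $Z_a\bar Z_a\eta$ and using (\ref{Lin}) and
(\ref{Curv}) therefore yields
$$
\sum_a(Z_a+\dv E_a)\bar Z_a\eta
=\lcal_\vp\eta-g^{\alpha\bar\beta}\tau(\vp)_\alpha\eta_{\bar\beta}.
$$
Take real parts, with $\eta$ real, to obtain (\ref{Sum}). The last assertion
holds because $E\log\det(g_{\alpha\bar\beta})$ and $\dv_{\omega_\vp}V$ both
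equal $g^{\alpha\bar\beta}(E\vp)_{\alpha\bar\beta}$.
\end{proof}

Throughout, $\varrho\ge0$ denotes the solution of $\Delta_N\varrho=-1$,
$\varrho|_{\pa N}=0$.

\begin{lem}\label{MaxLemma}
Let $M'$ be a closed manifold. Let $\lcal$ be a real second order operator on
$N\times M'$ with nonnegative leading coefficient matrix, which acts on
functions of $y$ as $\Delta_N$. Then every $\eta\in C^2$ satisfies
$$
|\eta|_0\le\sup_{\pa N\times M'}|\eta|+|\varrho|_0\,|\lcal\eta|_0 .
$$
Consequently, two $C^2$ solutions of {\rm(\ref{DP})} with
$\omega_\vp,\omega_{\vp'}>0$ satisfy $|\vp-\vp'|_0\le|\psi-\psi'|_0$.
\end{lem}

\begin{proof}
If $c>|\lcal\eta|_0$, then $\lcal(\pm\eta-c\varrho)>0$, so $\pm\eta-c\varrho$
has no interior maximum. For the second statement, note that $\vp-\vp'$ is
annihilated by $\int_0^1\lcal_{t\vp+(1-t)\vp'}\,dt$.
\end{proof}

We now isolate the property of constant and toric solutions that we will use.

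\begin{defin}
A smooth solution $\vp$ is {\it of compact type} if there are a compact
connected Lie group $G$ acting on $M$, and a diffeomorphism $\Theta$ of
$N\times M$ covering the identity of $N$, such that
\begin{equation}\label{Type}
\Theta^*X_j=e_j+\sum_ic_{ji}\,\xi_i .
\end{equation}
Here the $c_{ji}$ are smooth $G$-invariant functions on $N\times M$. The $\xi_i$
are the vector fields induced by a basis of the Lie algebra $\mathfrak g$ that
is orthonormal for an invariant inner product.
\end{defin}

\begin{lem}\label{Examples}
In cases {\rm(i)} and {\rm(ii)} of Theorem \ref{Main}, $\psi_0$ is the boundary
value of a solution of compact type.
\end{lem}

\begin{proof}
For a constant map take $G$ and $\Theta$ trivial. In the toric case,
\cite[Proposition 3.2]{RZ} gives a smooth toric harmonic map with boundary value
$\psi_0$. On the open orbit, with coordinates $z=e^{\rho/2+\ii\theta}$, let
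$\Phi(y,\rho)$ be its local K\"ahler potential. Let $x=\nabla_\rho\Phi$ be the
moment map, with image the polytope $P$. The Legendre transform $\Phi^*(y,x)$ is
harmonic in $y$, and it is the sum of a function of $x$ and a function that is
smooth on $N\times P$. In the coordinates $\log z$ the metric is the real
symmetric matrix $\nabla^2_\rho\Phi$. Hence the equations (H) and (W) coincide
on toric potentials.

For a real field $e$ on $N$ we have $e\Phi=-e\Phi^*$, the derivatives being
taken at fixed $\rho$ and at fixed $x$ respectively. Therefore
$$
\Re Z_e=e-\Phi^{il}(e\Phi)_l\,\pa_{\rho_i},\qquad
\Im Z_e=\tfrac12\Phi^{il}(e\Phi)_l\,\pa_{\theta_i}
=-\tfrac12\sum_i\frac{\pa(e\Phi^*)}{\pa x_i}\,\pa_{\theta_i}.
$$
The fields $\Re Z_e$ define a smooth torus-invariant connection on
$N\times M\to N$, and they annihilate $x$ and $\theta$. So parallel transport is
independent of the path on the open orbit, and by continuity on all of $M$. Let
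$\Theta$ be parallel transport from a base point. Then $\Theta^*\Re Z_e=e$, and
the coefficients of $\Im Z_e$ above are smooth invariant functions on
$N\times M$. Since $Z_E$ is complex linear in $E$, (\ref{Type}) follows with $G$
the compact torus.
\end{proof}

\section{A priori estimates and elliptic regularization}\label{Estimates}

Fix a smooth solution $\vp_0$ with boundary value $\psi_0$. To allow for
parameters, let $Q$ be a flat torus, possibly a point, and set
$$
M'=M\times Q,\qquad W=N\times M'.
$$
Vector fields and differential operators along $M'$ will be called
{\it vertical}, and $d'$ denotes the vertical differential. For a function $u$
on $W$ put $\fcal(u)=\tau(\vp_0+u)$, with the point of $Q$ as a parameter. Write
$X_j^u$ and $\lcal_u$ for the fields and the linearization at $\vp_0+u$. We
always assume $|u|_4\le\delta_0$, where $\delta_0$ is fixed so small that
$\omega_{\vp_0+u}\ge\frac12\omega_{\vp_0}$.

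If $\vp_0$ is of compact type, we pull everything back by $\Theta$. Otherwise we
take $G$ and $\Theta$ trivial. Give $M'$ a $G$-invariant metric and $W$ the
product metric, which we use to form adjoints. Since $\Theta$ changes vector
fields on $N$ only by vertical terms, (\ref{DP}) and Lemma \ref{SumLemma} give
\begin{equation}\label{Structure}
\begin{gathered}
\fcal(u)=\Delta_Nu+\gcal(\cdot,j^1d'u),\qquad \gcal(\cdot,0)=0,\\
\lcal_u=-\sum_j(X_j^u)^*X_j^u+Y^u .
\end{gathered}
\end{equation}
Here $\gcal$ is smooth. The field $X_j^u-e_j$ is vertical and depends smoothly
on the point and on $j^2u$. The vector field $Y^u$ depends smoothly on the point
and on $j^3u$. If $\vp_0$ is of compact type, then $Y^0=0$ by (\ref{Sum}) and
(\ref{Type}).

For $K\ge1$ and an even integer $s\ge6$, define the vertical elliptic operators
$$
A=\Delta_{M'}+K^2\sum_i\xi_i^2,\qquad\Lambda=(1-A)^{s/2}.
$$
They are self-adjoint, they commute, and $A\le0$. The first lemma says that when
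$\Lambda$ is applied to the equation, every error term of order $s+1$ lies in
the range of the fields $X_j^u$.

\begin{lem}\label{Commute}
The operator $R=[\Lambda,\lcal_0]-2\sum_jX_j^0[\Lambda,X_j^0]$ has order at most
$s$. For smooth $u$,
\begin{equation}\label{CommuteEq}
\Lambda\fcal(u)=\lcal_u\Lambda u
+\sum_{j\ge1}X_j^u\big(2[\Lambda,X_j^0]u+b_j\big)+Ru+b_0,
\end{equation}
where $\|b_j\|\le C|u|_4\|u\|_s$ for all $j\ge0$.
\end{lem}

\begin{proof}
The first statement follows from (\ref{Structure}) and the identity
\begin{equation}\label{Double}
[\Lambda,X^2]=2X[\Lambda,X]+[[\Lambda,X],X].
\end{equation}
In a product chart write $\lcal_u=F^{pq}\pa_p\pa_q+F^p\pa_p$. For a vertical
multi-index $I$ of length $s$, the chain rule gives
$$
\pa^I\fcal(u)=F^{pq}\pa^Iu_{pq}+\sum_iI_i\,(\pa_iF^{pq})\,\pa^{I-1_i}u_{pq}
+F^p\pa^Iu_p+\cdots .
$$
Here $\pa_iF^{pq}$ is the total derivative, and the omitted terms contain no
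derivative of $u$ of order greater than $s$. If $|I|=s-1$, only the first term
has order greater than $s$. These are the same as the terms of order greater
than $s$ in the linear operator $\pa^I\circ\lcal_u$, applied to $u$. By
(\ref{Double}), the terms of order greater than $s$ in $\Lambda\fcal(u)$ thus
agree with those in
$$
\lcal_u\Lambda u+2\sum_jX_j^u\big([\Lambda,X_j^0]+B_j\big)u,
$$
where $B_j$ is any operator of order $s$ with the same principal symbol as
$[\Lambda,X_j^u-X_j^0]$. Using a partition of unity, choose $B_j$ with
coefficients linear in the $1$-jet of $X_j^u-X_j^0$. Put $b_j=2B_ju$ for
$j\ge1$. These functions satisfy the stated bound.

Define $b_0$ by (\ref{CommuteEq}). Locally it is a polynomial in the derivatives
of $u$ of orders $5,\ldots,s$, with coefficients that are smooth in the point
and in $j^4u$. A monomial $\pa^{I_1}u\cdots\pa^{I_q}u$ with $q\ge2$ can only
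come from $\Lambda\fcal(u)$. It has $\sum(|I_i|-2)\le s$, and hence
$\sum(|I_i|-4)\le s-4$. By (\ref{Moser}) applied to $j^4u$, its norm is at most
$C|u|_4\|u\|_s$. By the definition of $R$, both $b_0$ and its linearization
vanish at $u=0$. So the coefficients of the monomials with $q=1$ are
$O(|j^4u|)$, and the term with $q=0$ is $O(|j^4u|^2)$. These obey the same
bound.
\end{proof}

\begin{lem}\label{Small}
Suppose $\vp_0$ is of compact type, and let $B$ be $R$ or one of the
$[\Lambda,X_j^0]$. Then
$$
\|Bu\|\le C_0K^{-1}\|\Lambda u\|+C_K\|u\|,
$$
with $C_0$ independent of $K$.
\end{lem}

\begin{proof}
By (\ref{Sum}) and (\ref{Double}),
$R=\sum[[\Lambda,X_j^0],X_j^0]+\sum(\dv e_j)[\Lambda,X_j^0]$. So in each case
$B$ is a vertical operator of order at most $s$. For a vertical covector $\zeta$
put $\zeta_i=\zeta(\xi_i)$ and $p=|\zeta|^2+K^2\sum\zeta_i^2$. The principal
symbol of $\Lambda$ is $p^{s/2}$.

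Up to sign, commutation with $X_j^0$ acts on principal symbols of vertical
operators as the derivation $D=e_j+\{\sum_ic_{ji}\zeta_i,\,\cdot\,\}$. By
$G$-invariance, $\{\zeta_i,p\}=0$ and $\{c_{ji},\zeta_l\}=0$. Hence
$$
Dp=\sum_i\{c_{ji},|\zeta|^2\}\,\zeta_i .
$$
Moreover, $D\zeta_i$ is a combination of the $\zeta_l$ with smooth coefficients.
So $Dp$ and $D^2p$ are independent of $K$ and are bounded by
$C_0|\zeta|\sum|\zeta_i|$, which is $O(K^{-1}p)$. It follows that the principal
symbol of $B$ is bounded by $C_0K^{-1}p^{s/2}$. Now apply G\aa rding's
inequality on $M'$ to the elliptic operator $4C_0^2K^{-2}\Lambda^2-B^*B$,
uniformly in $y$, and integrate over $N$.
\end{proof}

The following is our main estimate.

\begin{prop}\label{Apriori}
Let $0\le\epsilon\le1$, and let $u,\hat u,h$ be smooth functions on $W$ with
\begin{equation}\label{Reg}
\fcal(u)+\epsilon Au=h,\qquad u=\hat u\ \hbox{ on }\pa W .
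\end{equation}
Assume one of the following.
\begin{itemize}
\item[(a)] The fields $X_j^u$ satisfy {\rm(\ref{Subelliptic})} with given
constants.
\item[(b)] $\vp_0$ is of compact type, $K$ is large depending on $s$, and
$|u|_4$ is small depending on $s$ and $K$.
\end{itemize}
Then, with $C$ independent of $u,\hat u,h$ and $\epsilon$,
\begin{equation}\label{Tame}
\|u\|_s\le C\ncal,\qquad\ncal:=\|u\|+\|\hat u\|_{s+2}+\|h\|_s .
\end{equation}
The same holds with $\lcal_0$ in place of $\fcal$ and $X_j^0$ in place of
$X_j^u$, with no restriction on $|u|_4$.
\end{prop}

\begin{proof}
Put $v=\Lambda(u-\hat u)$. It vanishes on $\pa W$ because $\Lambda$ is vertical.
Below, $C_0$ denotes constants independent of $K$.

We first reduce to an estimate for $v$. By (\ref{Structure}),
$$
(\Delta_N+\Delta_{M'})u=h-\gcal(\cdot,j^1d'u)+(\Delta_{M'}-\epsilon A)u .
$$
The elliptic estimate for the Dirichlet problem on $W$ and (\ref{Moser}) give
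$\|u\|_s\le C(\|d'u\|_{s-1}+\ncal)$. For every $\theta>0$,
$$
\|d'u\|_{s-1}\le\theta\|u\|_s+C_\theta\|\Lambda u\| .
$$
To see this, expand $u$ in eigenfunctions of $(1-A)^{1/2}$, with eigenvalues
$\lambda\ge1$, and apply to each coefficient $w$ the interpolation inequality
$$
\lambda^i\|w\|_{H^{s-i}(N)}\le\theta\|w\|_{H^s(N)}
+C_\theta\lambda^s\|w\|_{L^2(N)},\qquad 1\le i\le s .
$$
We conclude that
\begin{equation}\label{Reduce}
\|u\|_s\le C(\|v\|+\ncal).
\end{equation}

Next, apply $\Lambda$ to (\ref{Reg}). With $\gamma_j=2[\Lambda,X_j^0]u+b_j$,
Lemma \ref{Commute} gives
$$
-(\lcal_u+\epsilon A)v=\sum_{j\ge1}X_j^u\gamma_j+\gamma_0,\qquad
\gamma_0:=Ru+b_0-\Lambda h+(\lcal_u+\epsilon A)\Lambda\hat u .
$$
Let $\ecal^2=\sum\|X_j^uv\|^2$ and $\Gamma=\sum_{j\ge0}\|\gamma_j\|$. Pair this
equation with $v$, integrate by parts, and use $A\le0$. The result is
\begin{equation}\label{Energy}
\ecal^2\le\tfrac12|\dv Y^u|_0\,\|v\|^2+C_0(\ecal+\|v\|)\,\Gamma .
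\end{equation}

Assume (a). Both $\Gamma$ and $\|v\|$ are at most $C(\|u\|_s+\ncal)$. By
(\ref{Energy}) so is $\ecal$, and by (\ref{Subelliptic}) so is $\|v\|_\kappa$.
The spectral theorem now gives
$$
\|v\|\le\theta\|(1-A)^{\kappa/2}v\|+C_\theta\|\Lambda^{-1}v\|
\le C\theta\|u\|_s+C'_\theta\,\ncal .
$$
For small $\theta$, this and (\ref{Reduce}) imply (\ref{Tame}).

Assume (b). Since $Y^0=0$, we have $|Y^u|_1\le C_0|u|_4$. Since
$\lcal_u\varrho=-1$,
$$
\|v\|^2=-\langle\lcal_u\varrho,v^2\rangle
=2\sum_j\langle(e_j\varrho)X_j^uv,v\rangle-\langle(Y^u\varrho)v,v\rangle .
$$
So $\|v\|\le C_0\ecal$ when $|u|_4$ is small, and then (\ref{Energy}) gives
$\|v\|\le C_0\Gamma$. By Lemmas \ref{Commute} and \ref{Small},
$$
\|v\|\le C_0K^{-1}\|v\|+C_K|u|_4\|u\|_s+C_K\ncal .
$$
Take $K\ge2C_0$, and then $|u|_4$ small. Together with (\ref{Reduce}) this
proves (\ref{Tame}).

For the linear equation the proof is the same, with $\lcal_u=\lcal_0$ and all
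$b_j=0$.
\end{proof}

\begin{prop}\label{Exist}
Suppose that $\vp_0$ is of compact type, or that $\vp_0$ is bracket generating
and $Q$ is a point. For each $l\ge4$ there is a neighborhood $\vcal$ of $\psi_0$
in $C^\infty(\pa W)$ with the following properties.
\begin{itemize}
\item[(1)] For $\psi\in\vcal$, problem {\rm(\ref{DP})} has a unique solution
$\vp_\psi\in C^l(W)$ with $\omega_{\vp_\psi}>0$. The map
$\psi\mapsto\vp_\psi\in C^l(W)$ is continuous.
\item[(2)] Suppose that $Q$ is a point and $l\ge l(r)+2$. If the brackets of
length at most $r$ of the fields $X_j$ of $\vp_\psi$ span $TW$, then $\vp_\psi$
is smooth.
\end{itemize}
\end{prop}

\begin{proof}
We are free to increase $l$. By Lemma \ref{Kohn} and Proposition \ref{Apriori},
we may then fix $s$ with $H^s(W)\subset C^{l+1}(W)$, and fix $K$ and
$\delta\le\delta_0$, so that (\ref{Tame}) holds whenever $|u|_l\le\delta$. Let
$\hat u$ be the image of $\psi-\psi_0$ under a fixed continuous linear extension
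operator. For $0<\epsilon\le1$ and $0\le t\le1$, consider
\begin{equation}\label{Path}
\fcal(u)+\epsilon Au=0,\qquad u=t\hat u\ \hbox{ on }\pa W,\qquad|u|_l<\delta .
\end{equation}
A solution is annihilated by $\int_0^1\lcal_{\sigma u}\,d\sigma+\epsilon A$, so
$|u|_0\le|\hat u|_0$ by Lemma \ref{MaxLemma}. Then (\ref{Tame}) gives
$|u|_{l+1}\le C\|\hat u\|_{s+2}$. Define $\vcal$ by requiring this bound to be
less than $\delta/2$.

Equation (\ref{Path}) is elliptic, so its $C^l$ solutions are smooth. Its
linearization with Dirichlet conditions is invertible on H\"older spaces, by the
maximum principle and Schauder theory \cite{GT}. The set of $t$ for which
(\ref{Path}) is solvable is therefore open. It contains $0$, and it is closed by
the estimate. Let $u_\epsilon$ be a solution for $t=1$. Along a sequence
$\epsilon\to0$, the functions $\vp_0+u_\epsilon$ converge in $C^l$ to a solution
$\vp_\psi$ of (\ref{DP}). Lemma \ref{MaxLemma} gives uniqueness and continuity
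in $C^0$. The $\vp_\psi$ lie in a compact subset of $C^l$, so (1) follows.

Under the hypothesis of (2), Lemma \ref{Kohn} shows that the fields
$X_j^{u_\epsilon}$ satisfy (\ref{Subelliptic}) uniformly for small $\epsilon$ in
our sequence. Case (a) of Proposition \ref{Apriori} now applies with the same
$A$ and with {\it every} even $s\ge6$. So the $u_\epsilon$ are bounded in every
Sobolev space, and $\vp_\psi$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Open}]
Let $\vp_0$ be a smooth bracket generating solution. By compactness, brackets of
length at most some $r$ span everywhere. Apply Proposition \ref{Exist} with
$l\ge l(r)+2$. By (1), the same brackets span for $\vp_\psi$ when $\psi$ is
close to $\psi_0$. By (2), $\vp_\psi$ is then smooth.
\end{proof}

The linear theory will be needed in Section \ref{Approx}.

\begin{cor}\label{Linear}
Let $\vp_0$ be a smooth solution that is bracket generating or of compact type.
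For every $h\in C^\infty(N\times M)$ there is a unique smooth $\eta$ with
$\lcal_{\vp_0}\eta=h$ and $\eta|_{\pa N}=0$.
\end{cor}

\begin{proof}
Given $s$, choose $K$ as in Proposition \ref{Apriori}, and solve the elliptic
problem $(\lcal_0+\epsilon A)\eta_\epsilon=h$ with zero boundary values. By Lemma
\ref{MaxLemma} and (\ref{Tame}), the $\eta_\epsilon$ are bounded in $H^s$. A weak
limit is an $H^s$ solution. For large $s$ it is $C^2$, and so by Lemma
\ref{MaxLemma} it is unique and independent of $s$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Generic}

We prove the theorem for the boundary value $\psi_0$ of an arbitrary solution
$\vp_0$ of compact type. This suffices by Lemma \ref{Examples}. The dimension
hypothesis of Theorem \ref{Main} is in force throughout this section. We first
show that the linearized equation has many global solutions.

\begin{lem}\label{Runge}
Let $(y,z)\in N\times M$, and choose coordinates centered at $y$ that are
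orthonormal at $y$. Let $q$ be a homogeneous harmonic polynomial of degree
$d\ge1$ on $\R^n$, and let $\zeta\in T_z^*M$. There are
$\eta\in C^\infty(N\times M)$ and $\chi\in C^\infty(M)$ such that
$\lcal_{\vp_0}\eta=0$, $d\chi(z)=\zeta$, and, for all $z'$ near $z$, the $d$-jet
of $\eta(\cdot,z')$ at $y$ is $\chi(z')q$.
\end{lem}

\begin{proof}
The conclusion is invariant under diffeomorphisms covering the identity of $N$,
so we may assume that $\Theta$ is the identity. Extend the $e_j$ and the
invariant functions $c_{ji}$ to a slightly larger manifold than $N$. Define $f$
there by $f^{-1}=\sum e_j\otimes e_j$, and extend $\lcal_{\vp_0}$ as
$\sum(X_j+\dv e_j)X_j$. We may thus assume that $y$ is an interior point.

By the Peter--Weyl theorem, the finite-dimensional $G$-invariant subspaces of
$C^\infty(M)$ have dense union. So one of them, say $U$, contains a function
$\chi$ with $d\chi(z)=\zeta$. The $\xi_i$ act on $U$ by operators $A_i$ that are
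skew-symmetric for an invariant inner product. Let $w:N\times M\to U$ be smooth
and constant on $G$-orbits, and let $\eta(y',z')$ be the value of the function
$w(y',z')$ at $z'$. By (\ref{Type}), $X_j\eta$ corresponds in the same way to
$\nabla_jw:=e_jw+\sum_ic_{ji}A_iw$. Hence $\lcal_{\vp_0}\eta=0$ provided that,
for each $z'$,
$$
\pcal_{z'}w(\cdot,z')=0,\qquad\pcal_{z'}:=-\sum_j\nabla_j^*\nabla_j .
$$
Here $\pcal_{z'}$ is a self-adjoint system on $N$ with principal part
$\Delta_N$. It depends smoothly and $G$-invariantly on $z'$. Its Dirichlet
problem is uniquely solvable, since $\nabla_jw=0$ for all $j$ forces $|w|$ to be
constant.

Let $\scal_{z'}$ be the space of $d$-jets $w$ at $y$ for which the $(d-2)$-jet
of $\pcal_{z'}w$ vanishes. It contains $q\chi$. Its dimension is independent of
$z'$, because the Euclidean Laplacian maps homogeneous polynomials of degree $i$
onto those of degree $i-2$.

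We claim that every element of $\scal_z$ is the jet of a solution of
$\pcal_zw=0$ on all of $N$. Let $\mu$ be a $U$-valued distribution of order at
most $d$, supported at $y$, that annihilates all such solutions. Applying $\mu$
to the Green kernel gives a distribution $\gamma$, smooth away from $y$, with
$\pcal_z\gamma=\mu$ and $\gamma|_{\pa N}=0$. Solutions have arbitrary boundary
values, so Green's formula shows that the normal derivative of $\gamma$ also
vanishes on $\pa N$. Thus $\gamma$ extends by zero across $\pa N$ as a solution.
Since $n\ge2$, the set $N\setminus\{y\}$ is connected, and Aronszajn's unique
continuation theorem \cite{Ar} shows that $\gamma$ vanishes there. So $\gamma$
is supported at $y$, and comparing top order terms shows that it has order at
most $d-2$. Therefore $\mu(w)=\gamma(\pcal_zw)$ vanishes on $\scal_z$. This
proves the claim.

Choose boundary values whose $\pcal_z$-extensions have jets forming a basis of
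$\scal_z$. For $z'$ in a $G$-invariant neighborhood of $z$, the jets of their
$\pcal_{z'}$-extensions form a basis of $\scal_{z'}$. Let $w(\cdot,z')$ be the
linear combination of these extensions with jet $q\chi$. It is smooth and
$G$-invariant in $z'$. Multiply it by an invariant cutoff function of $z'$ that
equals $1$ near $z$. The corresponding $\eta$ has the required properties.
\end{proof}

We now choose the brackets. Fix $p=(y,z)$ and coordinates $y^1,\ldots,y^n$ as in
Lemma \ref{Runge}. In case (W) take them to be the real and imaginary parts of
holomorphic coordinates, the first of which is $y^1+\ii y^2$. Given $\vp$, define
near $p$
$$
\begin{array}{lll}
E=\pa_1, & Y_0=\Im Z_E & \hbox{in case (H)},\\[2pt]
E=\pa_1-\ii\pa_2,\quad & Y_0=[\Re Z_E,\Im Z_E]\quad & \hbox{in case (W)},
\end{array}
$$
and put $Y_{i+1}=[\Re Z_E,Y_i]$. The fields $Y_i=Y_i(\vp)$ are tangent to $M$.
Since $E$ is a combination of the $E_a$ with smooth coefficients, $Y_i$ lies in
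the span of the brackets of the $X_j$ of length at most $i+2$.

\begin{lem}\label{Onto}
For every $\nu\ge1$, the linearization at $\vp_0$ of
$\vp\mapsto\big(Y_0(\vp),\ldots,Y_{\nu-1}(\vp)\big)(p)$ maps the smooth solutions
of $\lcal_{\vp_0}\eta=0$ onto $(T_zM)^\nu$.
\end{lem}

\begin{proof}
Let $\dcal_i=\pa_1^{i+1}$ in case (H) and $\dcal_i=\pa_1^i(\pa_1^2+\pa_2^2)$ in
case (W). Let $d_i$ be the order of $\dcal_i$. We have
\begin{equation}\label{Leading}
Y_i(\vp)=-\Im\nabla^{1,0}(\dcal_i\vp)+\Psi_i(\vp),
\end{equation}
where $\Psi_i$ involves only derivatives of $\vp$ of order less than $d_i$ in
the $N$ variables. For $i=0$ in case (H), this is (\ref{Lift}). In case (W) it
follows from (\ref{Curv}), which gives
$$
[Z_E,\bar Z_E]=2\ii\,\Im\nabla^{1,0}\big(E\bar E\vp-|\dbar_M(E\vp)|^2\big).
$$
The inductive step holds because $\Re Z_E-\pa_1$ is tangent to $M$ and involves
at most one $N$-derivative of $\vp$.

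Take $\eta$ from Lemma \ref{Runge} with $q=\Re(y^1+\ii y^n)^{d_i}/d_i!$. The
dimension hypothesis says that $\dcal_i$ does not differentiate in $y^n$, so
$\dcal_iq=1$. All derivatives of $\eta$ of order less than $d_i$ in the $N$
variables vanish at $p$. By (\ref{Leading}), the variation of $Y_{i'}(p)$ in the
direction $\eta$ is zero for $i'<i$, and that of $Y_i(p)$ is
$-\Im\nabla^{1,0}\chi(z)$. The latter is an arbitrary vector of $T_zM$, because
$d\chi(z)$ is arbitrary. Surjectivity follows from this triangular form.
\end{proof}

We can now finish the proof of Theorem \ref{Main}. Put
$$
\nu=n+4m,\qquad r=\nu+1,\qquad l=l(r)+2 .
$$
Let $\vcal$ be the neighborhood given by Proposition \ref{Exist} when $Q$ is a
point. Let $\vcal'$ be the set of $\psi\in\vcal$ for which the brackets of length
at most $r$ of the fields of $\vp_\psi$ span everywhere. By that proposition,
$\vcal'$ is open and $\vp_\psi$ is smooth for $\psi\in\vcal'$. It remains to
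show that $\vcal'$ is dense in a neighborhood of $\psi_0$.

Surjectivity in Lemma \ref{Onto} is achieved by finitely many solutions, and it
persists at nearby points. So we can cover $N\times M$ by finitely many compact
sets $O_b$, each contained in a chart with its own fields $Y_i$, and choose
solutions $\eta_1,\ldots,\eta_I$ of $\lcal_{\vp_0}\eta=0$ that give surjectivity
at every point of every $O_b$. Let $Q=(\R/2\pi\Z)^I$, and consider
$$
\psi_t=\psi+\delta\sum_{i=1}^I(\sin t_i)\,\eta_i|_{\pa N},\qquad t\in Q .
$$
Fix $\delta>0$ small. For $\psi$ close to $\psi_0$, every $\psi_t$ lies in
$\vcal$, and Proposition \ref{Exist} also applies to the whole family with
parameter space $Q$. By uniqueness, $\vp_{\psi_t}(p)$ is then a $C^l$ function of
$(p,t)$, and it depends continuously on $\psi$ in the $C^l$ norm.

When $\psi=\psi_0$, the derivative $\pa_{t_i}\vp_{\psi_t}|_{t=0}$ is annihilated
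by $\lcal_{\vp_0}$ and has boundary value $\delta\eta_i$. It equals
$\delta\eta_i$ by Lemma \ref{MaxLemma}. By continuity there are $t_0>0$ and a
neighborhood $\ucal\subset\vcal$ of $\psi_0$ with the following property. For
$\psi\in\ucal$, the $C^1$ map
$$
(p,t)\longmapsto\big(Y_0(\vp_{\psi_t}),\ldots,Y_{\nu-1}(\vp_{\psi_t})\big)(p)
\in\R^{2m\times\nu}
$$
has surjective $t$-derivative at all $(p,t)$ with $p\in O_b$ and $|t|<t_0$.

The matrices of rank less than $2m$ form a finite union of submanifolds of
codimension at least
$$
\nu-2m+1=\dim(N\times M)+1 .
$$
Near $O_b\times\{|t|<t_0\}$, their preimages are therefore $C^1$ submanifolds of
dimension less than $I$. The projections of these to $Q$ have measure zero. So
for almost every $t$ with $|t|<t_0$, the fields $Y_i(\vp_{\psi_t})$ span $TM$ on
every $O_b$. Since the $X_j$ project onto $TN$, this means $\psi_t\in\vcal'$.
Letting such $t$ tend to $0$ shows that $\ucal'=\ucal\cap\vcal'$ is dense in
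$\ucal$. This proves Theorem \ref{Main}. \qed

\section{The approximating sequence and the proof of Theorem \ref{Quant}}
\label{Approx}

Let $\vp$ be as in Theorem \ref{Quant}. By Lemma \ref{Examples} and uniqueness,
Corollary \ref{Linear} applies to $\vp$. This is the only property of $\vp$ we
use. We first correct $\vp$ so that its image under $\Hilb_k$ solves
(\ref{FiniteEq}) to high order.

\begin{lem}\label{Formal}
There are smooth real functions $\eta_1,\eta_2,\ldots$ on $N\times M$, vanishing
over $\pa N$, with the following property. For each $J$, put
$$
\tilde\vp=\vp+\sum_{j=1}^Jk^{-j}\eta_j,\qquad\tilde H=\Hilb_k(\tilde\vp).
$$
Then $\tcal(\tilde H)=O(k^{-J})$ in the operator norm of $\tilde H$, uniformly
on $N$.
\end{lem}

\begin{proof}
Let $\phi:N\to\hcal$ be smooth. Put $H=\Hilb_k(\phi)$ and
$w=\phi-k^{-1}\log(\omega_\phi^m/\omega^m)$, so that $H$ is defined by the
weight $e^{-kw}$ and a fixed measure. Differentiating under the integral sign
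gives
$$
H^{-1}E_aH=-kT_k(E_aw),\qquad
H^{-1}\Delta_NH=T_k\Big(-k\Delta_Nw+k^2\sum_a|E_aw|^2\Big),
$$
and similarly for $\bar E_a$. By Lemma \ref{Toeplitz},
$$
\begin{aligned}
\tcal(H)&=-kT_k(\Delta_Nw)
+k^2\sum_a\Big(T_k(|E_aw|^2)-T_k(\bar E_aw)T_k(E_aw)\Big)\\
&=-kT_k\Big(\tau(\phi)+\sum_{j=1}^Jk^{-j}\tau_j(\phi)\Big)+O(k^{-J}),
\end{aligned}
$$
where the $\tau_j$ are real nonlinear differential operators independent of $k$.
The error is uniform in the family $\phi=\vp+\sum_{j\le J}t^j\eta_j$ for small
$t\ge0$, so we may take $t=1/k$.

Expand $\tau(\phi)+\sum t^j\tau_j(\phi)$ in powers of $t$. The constant term is
$\tau(\vp)=0$. The coefficient of $t^j$ is $\lcal_\vp\eta_j$ plus a smooth
function determined by $\vp,\eta_1,\ldots,\eta_{j-1}$. By Corollary
\ref{Linear}, we can choose the $\eta_j$ successively so that these coefficients
vanish.
\end{proof}

The next comparison uses the distance-like function of Donaldson \cite{D1}.

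\begin{lem}\label{Compare}
If $J>m$, the eigenvalues of $\tilde H^{-1}H_k$ are $1+O(k^{(m-J)/2})$,
uniformly on $N$.
\end{lem}

\begin{proof}
For any two maps $H,\tilde H:N\to\bcal_k$ put $S=\tilde H^{-1}H$ and
$B_a=H^{-1}E_aH-\tilde H^{-1}E_a\tilde H$. Computing at a point, with the value
of $\tilde H$ there as the reference, gives
$$
\Delta_N\tr S=\tr\big(S\,\tcal(H)-\tcal(\tilde H)S\big)+\sum_a\tr(B_a^*SB_a).
$$
The last sum is nonnegative. Apply this with $H=H_k$, and again with the two
maps interchanged. Let $\mathsf d=\dim H^0(M,L^k)=O(k^m)$ and
$\sigma=\tr S+\tr S^{-1}-2\mathsf d\ge0$. By Lemma \ref{Formal},
$$
\Delta_N\sigma\ge-Ck^{-J}(\sigma+2\mathsf d),\qquad\sigma|_{\pa N}=0 .
$$
Comparison with $\varrho$ gives $|\sigma|_0\le Ck^{-J}(|\sigma|_0+2\mathsf d)$,
so $\sigma=O(k^{m-J})$. This proves the lemma, since $\sigma$ is the sum of
$(\lambda-1)^2/\lambda$ over the eigenvalues $\lambda$ of $S$.
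\end{proof}

Because $J$ is arbitrary, polynomial bounds on the derivatives will be enough.

\begin{lem}\label{Crude}
For every $l\ge0$ and all large $k$, we have $|\vp_k|_l\le C_lk^l$.
\end{lem}

\begin{proof}
Take $J=m+1$. The case $l=0$ follows from Lemmas \ref{Toeplitz} and
\ref{Compare}. Fix $y_0\in N$, and use $\tilde H(y_0)$ as the reference inner
product. Rescale distances in $N$ by the factor $k$, and work on the rescaled
ball of radius $2$ about $y_0$. All constants below are independent of $y_0$ and
$k$.

The integral formula for $\tilde H$ shows that $\tilde H$, $\tilde H^{-1}$ and
each rescaled derivative of $\tilde H$ are bounded in operator norm on this
ball. Let $F=H_k-\tilde H$. It vanishes on $\pa N$, and
$\|F\|\le\theta:=Ck^{-1/2}$ by Lemma \ref{Compare}. Put
$$
\Gamma=\sup_{y\in N}k^{-1}\|dF(y)\|_{\tilde H(y)} .
$$
By (\ref{FiniteEq}), the rescaled Laplacian of $F$ has norm at most
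$C(1+\Gamma^2)$. Apply the scalar gradient estimate for Poisson's equation, in
the interior or at the boundary, to $\langle Fs,s'\rangle$ for unit vectors
$s,s'$, on a ball of radius $\rho\le1$. Taking the supremum over $s,s'$ and
$y_0$, we get
$$
\Gamma\le C\big(\theta/\rho+\rho(1+\Gamma^2)\big).
$$
The choice $\rho=\sqrt\theta/(1+\Gamma)$ gives
$\Gamma\le2C\sqrt\theta\,(1+\Gamma)$. Hence $\Gamma\le1$ for large $k$.

Now apply the scalar $C^{1,\alpha}$ and Schauder estimates repeatedly to the
same matrix elements, using (\ref{FiniteEq}). The operator norm is
submultiplicative, so the constants do not depend on $\dim H^0(M,L^k)$. It
follows that each rescaled derivative of $H_k$, and hence of $H_k^{-1}$, is
bounded in operator norm on the unit ball.

Next fix $z_0\in M$, and a local frame of $L$ near $z_0$ taken from a fixed
finite atlas. Let $e^{-\phi_0}$ be its squared norm. Evaluation of sections in
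this frame is a holomorphic map $z\mapsto\mathrm{ev}(z)\in H^0(M,L^k)^*$, and
$$
k\big(\vp_k(y,z)+\phi_0(z)\big)=\log\|\mathrm{ev}(z)\|^2_{H_k(y)} .
$$
By Lemma \ref{Toeplitz}, $\|\mathrm{ev}(z)\|^2_{\tilde H(y_0)}$ is comparable to
$e^{k(\tilde\vp(y_0,z)+\phi_0(z))}$. It therefore varies by a bounded factor on
$|z-z_0|\le2/k$. Cauchy's estimates bound the rescaled derivatives of
$\mathrm{ev}/\|\mathrm{ev}(z_0)\|_{\tilde H(y_0)}$ at $z_0$. So every rescaled
derivative of $k(\vp_k+\phi_0)$ of positive order is bounded at $(y_0,z_0)$, and
the lemma follows.
\end{proof}

We now complete the proof of Theorem \ref{Quant}. By Lemma \ref{Compare},
$$
|\vp_k-\FS_k\circ\Hilb_k(\tilde\vp)|_0=O(k^{(m-J)/2}).
$$
By Lemma \ref{Toeplitz} and Taylor's formula, $\FS_k\circ\Hilb_k(\tilde\vp)$ has
a uniform expansion in powers of $1/k$, with smooth coefficients and leading
term $\vp$. The coefficient $\vp^{(j)}$ of $k^{-j}$ does not depend on $J$ once
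$J\ge j$. Since $J$ is arbitrary, for every $J'$ the remainder
$$
R_{k,J'}=\vp_k-\vp-\sum_{j=1}^{J'}k^{-j}\vp^{(j)}
$$
satisfies $|R_{k,J'}|_0=O(k^{-J'-1})$. By interpolation and Lemma \ref{Crude},
$$
|R_{k,J'}|_l\le C\,|R_{k,J'}|_0^{1/2}\,|R_{k,J'}|_{2l}^{1/2}
=O\big(k^{\,l-(J'+1)/2}\big).
$$
Given $J$ and $l$ as in the theorem, take $J'=2(J+l)+1$. Then $R_{k,J'}$ and
$R_{k,J}-R_{k,J'}$ are both $O(k^{-J-1})$ in $C^l$. This proves Theorem
\ref{Quant}. \qed

\end{document}
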